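\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\Ren}{\mathrm{Ren}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
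\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{The exact cost of the MALA algorithm out of stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Metropolis-Adjusted Langevin Algorithm (MALA) samples a distribution $\pi\propto e^{-V}$ on $\R^N$ by submitting Euler steps of the Langevin diffusion $X_t$ to an accept-reject test. For a chain started far from equilibrium, its large $N$ limit was known for Gaussian targets, for changes of measure from a Gaussian and, formally, for product targets. We treat general smooth targets, with no product structure, Gaussian reference measure or convexity. With step size of order $N^{-1/2}$, the whole $N$-dimensional chain stays at bounded Euclidean distance from a time change of $X_t$, and the time change is asymptotically deterministic and explicit. We then determine the cost of the algorithm, including the constant. Under a logarithmic Sobolev inequality, the least number of steps needed to mix in total variation, over all adaptive choices of vanishing step sizes, is
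\[
\sqrt{2e}\int_0^\infty\Big(\frac{d}{dt}\,\E\big[\tfrac14|\nabla V|^2-\tfrac12\Delta V\big](X_t)\Big)_+^{1/2}dt+o(\sqrt N).
\]
For every target in our class this minimum is attained, with cutoff, by a standard adaptive rule which holds the acceptance rate at $e^{-1/2}\approx0.607$. The results apply to Gibbs random fields, mean-field models and high-dimensional Bayesian logistic regression.
\end{abstract}

\section{Introduction}
\subsection{Context}

Markov chain Monte Carlo methods approximate a target distribution $\pi$ by the law of a Markov chain which has been run for long enough. In the Metropolis-Hastings construction \cite{Has70} a candidate $y$ is drawn from a kernel $q(x,\cdot)$ and replaces the current state $x$ with probability
\begin{equation}\label{MH}
1\wedge\frac{\pi(y)q(y,x)}{\pi(x)q(x,y)}.
\end{equation}
The Metropolis-Adjusted Langevin Algorithm (MALA) \cite{RT96} takes for $q$ one Euler step, of size $\delta$, of the Langevin diffusion. One would like to know how many steps it needs in high dimension $N$, and how $\delta$ should be chosen.

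For a product target and a chain in stationarity, Roberts and Rosenthal \cite{RR98} showed by means of a diffusion limit that $\delta$ should be of order $N^{-1/3}$ and tuned to an acceptance rate of $0.574$. This was extended in \cite{PST12} to changes of measure from a Gaussian. Christensen, Roberts and Rosenthal \cite{CRR05} found that, out of stationarity, even a Gaussian target may force $\delta$ down to order $N^{-1/2}$, so that the transient phase dominates the cost. Jourdain, Leli\`evre and Miasojedow obtained the transient limit of random walk Metropolis for product targets \cite{JLM15} and derived the corresponding limit of MALA formally \cite[Section 6]{JLM14}. They found that the right scaling depends on the sign of a certain moment, and concluded that it is difficult to extract practical advice on tuning MALA. Kuntz, Ottobre and Stuart \cite{KOS18}, whose paper is our starting point, proved a transient diffusion limit for changes of measure from a Gaussian. They left open the case of non-product targets without a Gaussian reference measure. In all these works the cost is inferred from the time scale of the limit.

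A second line of work bounds the total variation distance directly, mostly for strongly log-concave targets with Lipschitz gradient. Up to logarithms and the condition number, MALA mixes in $N$ steps from a Gaussian start \cite{CDWY20,LST20} and in $N^{1/2}$ steps from a warm start \cite{CLA21,WSC22}. Higher regularity gives $N^{2/3}$ in \cite{MV19}. Lower bounds for a fixed step size and a bad start are proved in \cite{LST21}. These are worst-case bounds, which do not identify the cost for a given target or the best way to tune the algorithm.

In this paper we obtain the transient limit of MALA for general smooth targets, which answers the question left open in \cite{KOS18}. We also compute the total variation mixing time to leading order, for each target and starting distribution, and we optimise it over tuning strategies. The optimal strategy turns out not to depend on the target. We know of no earlier result of this kind for general non-product targets.

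Our results concern MALA itself. Other methods have a better dependence on $N$: for instance, an unadjusted algorithm can be used to prepare a warm start \cite{AC24}, which leads to order $N^{1/4}$ for Hamiltonian Monte Carlo \cite{ZAC26}. Our lower bound measures the price of keeping the accept-reject test of MALA during burn-in.

\subsection{Setting and the Main Result}

The target is the probability measure $\pi\propto e^{-V}$ on $\R^N$, and the chain $x^k$ is started from a law $\mu_0$, which may be a Dirac mass. Both depend on $N$. The Langevin diffusion
\begin{equation}\label{LD}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu_0,
\end{equation}
has generator $\cL=\Delta-\nabla V\cdot\nabla$, and the MALA proposal from $x$ is
\begin{equation}\label{prop}
y=x-\delta\nabla V(x)+\sqrt{2\delta}\,\xi,\qquad \xi\sim\cN(0,I).
\end{equation}
The transient phase is governed by the function
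\[
U=\tfrac14|\nabla V|^2-\tfrac12\Delta V,
\]
the potential of the Schr\"odinger operator $-\Delta+U$ to which $-\cL$ is unitarily equivalent. We set
\begin{equation}\label{Gamma}
\Gamma(t)=\frac1N\frac{d}{dt}\E\,U(X_t),\qquad \cI(t)=\int_0^t\sqrt{\Gamma(s)_+}\,ds,\qquad \cI=\cI(\infty).
\end{equation}
These quantities involve only the diffusion, and they are bounded uniformly in $N$ under the assumptions of Section \ref{sec:ass}. The precise form of the following statement is given in Theorems \ref{thm1}--\ref{thm3}.

\medskip
\noindent{\bf Main Result.} {\em Suppose that $V$ and $\mu_0$ satisfy Assumption \ref{ass1}.
\begin{itemize}
\item[(i)] If $\delta=\ell/\sqrt N$, then $x^{[t\sqrt N]}$ is approximated by $X_{\theta(t)}$, where
\begin{equation}\label{clock}
\theta'(t)=h_\ell\big(\Gamma(\theta(t))\big),\quad \theta(0)=0,\qquad h_\ell(b):=\ell\,\big(1\wedge e^{-\ell^2b}\big).
\end{equation}
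\end{itemize}
Suppose also that Assumption \ref{ass2} holds, so that $\pi$ satisfies a logarithmic Sobolev inequality. Let $\eps>0$.
\begin{itemize}
\item[(ii)] However the step sizes are chosen, provided that they tend to zero uniformly as $N\to\infty$, the total variation distance to $\pi$ after $(\sqrt{2e}\,\cI-\eps)\sqrt N$ steps tends to $1$.
\item[(iii)] If the step size is adapted by the rule \eqref{adapt} to give acceptance rate $\alpha\in(0,1)$, then the distance falls from $1-o(1)$ to $o(1)$ between steps $(C_\alpha\cI-\eps)\sqrt N$ and $(C_\alpha\cI+\eps)\sqrt N$, where
\begin{equation}\label{Calpha}
C_\alpha=\frac1{\alpha\sqrt{\log(1/\alpha)}}.
\end{equation}
The minimum of $C_\alpha$ is $\sqrt{2e}$, and it is attained at $\alpha=e^{-1/2}$.
\end{itemize}}

\begin{remark}
Some comments on this result follow.
\begin{itemize}
\item The optimal cost is $\sqrt{2eN}\,\cI+o(\sqrt N)$, with no logarithmic factor. Only the periods during which $\E U(X_t)$ increases contribute to it.
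\item The usual target $\alpha=0.574$ gives $C_\alpha<1.003\sqrt{2e}$. Thus the rule derived in stationarity is within $0.3\%$ of optimal during burn-in, although the step size is then of a different order.
\item Let $V(x)=\sum_if(x_i)$ and let the initial coordinates be i.i.d. Then $\Gamma$ does not depend on $N$:
\[
\Gamma(t)=\tfrac12\,\E\big[(f'')^2+2f'f'''-(f')^2f''-f''''\big](X^1_t).
\]
By (i) and exchangeability, any fixed number of coordinates converge, in finite-dimensional distributions, to independent copies of $X^1_{\theta(t)}$. Under our assumptions this makes rigorous the $N^{-1/2}$ scaling derived formally in \cite{JLM14}.
\item For a change of measure from a Gaussian, $S(t)=1-2\Gamma(\theta(t))$ solves in the limit the ordinary differential equation of \cite{CRR05,KOS18}, and the optimal cost is $\sqrt{eN(1-S(0))_+}+o(\sqrt N)$; see Example \ref{ex}. We require more derivatives than \cite{KOS18} and measure the error in a different norm, so (i) does not contain their theorem.
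\item Part (i), and part (ii) with $\cI(T)$ in place of $\cI$, need no assumption on how fast the diffusion mixes. They apply to multimodal targets. Step sizes of order one are not covered by (ii).
\end{itemize}
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:2} contains the notation, the algorithm and the assumptions, and Section \ref{sec:diff} the estimates on the diffusion. The main theorems are stated in Section \ref{sec:main}, together with the heuristics behind them. Section \ref{sec:comp} gives the comparison argument on which all three proofs rest, and Section \ref{sec:acc} analyses the acceptance probability. The theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}. Appendix \ref{appA} proves the statements of Section \ref{sec:2}, and Appendix \ref{appB} treats the final approach to equilibrium.

\section{Notation, Algorithm, and Assumptions}\label{sec:2}
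\subsection{Notation}

We write $|x|$ for the Euclidean norm and $|x|_N=|x|/\sqrt N$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Contraction of $\nabla^3V$ with one or two vectors gives the matrix $\nabla^3V[u]$ or the vector $\nabla^3V[u,u]$. The semigroup of \eqref{LD} is $P_t$, the law of $X_t$ is $\mu_t$, and $\nu(f)=\int f\,d\nu$.

The letters $C,c$ denote positive constants which may depend on the constants in the assumptions and on parameters that have been fixed, such as $T,\ell,M,\alpha$. They never depend on $N$ or on the step sizes. We write $A\les B$ for $A\le CB$, and we take $N$ to be large without further mention. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$, and $A_N=O_\Pb(B_N)$ means that $A_N/B_N$ is tight.

A probability measure $\nu$ satisfies LSI$(M)$ if $\Ent_\nu(f^2)\le2M\nu(|\nabla f|^2)$ for all smooth $f$. The R\'enyi divergence $\Ren(\rho|\nu)=\log\nu((d\rho/d\nu)^2)$ dominates the relative entropy $\KL(\rho|\nu)$. We use the following known facts.

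\begin{itemize}
\item[(F1)] (\cite[Chapter 5]{BGL14}, \cite{OV00}.) An $M^{-1}$-strongly log-concave measure satisfies LSI$(M)$. If $\nu$ satisfies LSI$(M)$, then its image under an $L$-Lipschitz map satisfies LSI$(L^2M)$, $\Var_\nu f\le M\nu(|\nabla f|^2)$, and the Wasserstein distance satisfies $\mathcal W_2(\rho,\nu)^2\le2M\,\KL(\rho|\nu)$. Moreover $\nu(f-\nu(f)\ge u)\le e^{-u^2/2M}$ for $1$-Lipschitz $f$. In particular $\nu(\dist(\cdot,A)>u)\le Ce^{-cu^2}$ whenever $\nu(A)\ge1/4$.
\item[(F2)] (\cite[Sections 5.5, 5.6]{BGL14}.) If $\nabla^2V\ge-KI$, then $|\nabla P_tf|\le e^{Kt}P_t|\nabla f|$, the measure $P_t(x,\cdot)$ satisfies LSI$((e^{2Kt}-1)/K)$, and $(P_1f(x))^2\le e^{C|x-y|^2}P_1(f^2)(y)$.
\item[(F3)] (\cite{VW19}; see also \cite{CCSW22}.) If $\pi$ and $\nu$ satisfy LSI$(M)$ and $\cN_t=\cN(0,tI)$, then
\[
\Ren(\rho P_t|\pi)\le e^{-t/M}\Ren(\rho|\pi),\qquad \Ren(\rho*\cN_t|\nu*\cN_t)\le(1+t/M)^{-1/2}\Ren(\rho|\nu).
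\]
\item[(F4)] (\cite{Led94,BL96}.) If $\pi$ satisfies LSI$(K)$ and $\nabla^2V\ge-KI$, then $\pi$ satisfies a Gaussian isoperimetric inequality with a constant depending only on $K$. In integrated form: if $S_1,S_2$ are at distance at least $u$ and both have measure at least $p$, then $1-\pi(S_1)-\pi(S_2)\ge c\,u\,p\sqrt{\log(1/p)}$.
\item[(F5)] (\cite{Pis86}.) If $\xi\sim\cN(0,I)$ and $f\in C^1$ is integrable, then $\E e^{f(\xi)-\E f(\xi)}\le\E e^{2|\nabla f(\xi)|^2}$.
\end{itemize}

\subsection{The Algorithm}

For the proposal \eqref{prop}, the logarithm of the ratio in \eqref{MH} is
\begin{equation}\label{Q}
Q_\delta(x,y)=V(x)-V(y)+\tfrac12(y-x)\cdot\big(\nabla V(x)+\nabla V(y)\big)+\tfrac\delta4\big(|\nabla V(x)|^2-|\nabla V(y)|^2\big).
\end{equation}
The acceptance probability at $x$ is $a_\delta(x)=\E[1\wedge e^{Q_\delta(x,y)}]$.

Let $(\cF_k)$ be a filtration and let $x^0\sim\mu_0$ be $\cF_0$-measurable. Let $\xi^k\sim\cN(0,I)$ and $u^k\sim\mathrm{Uniform}[0,1]$ be $\cF_{k+1}$-measurable, with $\xi^k,u^k,\cF_k$ independent. A \emph{tuning strategy with cap $\bd$} is any sequence of $\cF_k$-measurable step sizes $\delta_k\in(0,\bd]$. It defines the chain
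\[
y^k=x^k-\delta_k\nabla V(x^k)+\sqrt{2\delta_k}\,\xi^k,\qquad \gamma^k=\mathbf 1\{\log u^k\le Q_{\delta_k}(x^k,y^k)\},\qquad x^{k+1}=x^k+\gamma^k(y^k-x^k).
\]
A strategy may use the whole past, additional randomness and complete knowledge of $V$. It need not preserve $\pi$. We write
\[
a_k=a_{\delta_k}(x^k)=\E[\gamma^k|\cF_k],\qquad \tau_k=\sum_{j<k}\gamma^j\delta_j,\qquad d(k)=\|\Law(x^k)-\pi\|_{\TV}.
\]
The \emph{clock} $\tau_k$ is the total length of the accepted steps.

The \emph{adaptive algorithm with target rate $\alpha$} is the strategy
\begin{equation}\label{adapt}
\delta_k=e^{v_k}\wedge\bd,\qquad v_{k+1}=\big(v_k+\eta(\gamma^k-\alpha)\big)\wedge(1+\log\bd),\qquad \eta=N^{-1/4},\quad \bd=N^{-9/20},
\end{equation}
with any $v_0\in[-\log N,\log\bd]$. This is a constant-gain version of the usual stochastic approximation rule \cite{Atc06,AT08}. It uses only the outcomes of the accept-reject tests. The exponents are fixed for convenience.

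\subsection{Assumptions}\label{sec:ass}

Define
\[
D(x)=N^{-1/2}\sup_y\big|\nabla^3V(y)[\nabla V(x),\nabla V(x)]\big|,\qquad R(x)=1+|x|_N+D(x).
\]

\begin{assumption}\label{ass1}
There is a constant $K\ge1$, independent of $N$, such that the following hold.
\begin{enumerate}
\item {\bf Derivatives of $V$:} $V\in C^5$, $|\nabla V(0)|_N\le K$, and both $F=V$ and $F=\Delta V$ satisfy
\begin{equation}\label{smooth}
\|\nabla^2F(x)\|\le K,\qquad\|\nabla^2F(x)-\nabla^2F(y)\|_F\le K|x-y|.
\end{equation}
\item {\bf Initial law:} $\mu_0$ satisfies \textup{LSI}$(K)$ and $\mu_0(|x|_N^2)\le K$.
\item {\bf Spreading of the drift:} $\sup_N\sup_{t\le T}\mu_t(D^2)<\infty$ for every $T$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass2}
The target satisfies \textup{LSI}$(K)$, $\pi(|x|_N^2)\le K$ and $\pi(D^2)\le K$.
\end{assumption}

Assumption \ref{ass1} is in force throughout the paper. Assumption \ref{ass2} is used only where stated.

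\begin{remark}
For $F=V$, condition \eqref{smooth} is the smoothness assumption of \cite{ZAC26}. We also impose it on $\Delta V$ because $\Gamma$ involves four derivatives of $V$. Item 2 allows any deterministic point with $|x^0|\les\sqrt N$, as well as Gaussian and uniform initial laws. For a product target $D(x)^2\les N^{-1}\sum_i(\partial_iV(x))^4$, so item 3 is a fourth moment bound. It excludes a start from which a few non-Gaussian coordinates must travel a distance of order $\sqrt N$.
\end{remark}

Condition \eqref{smooth} gives $\|\nabla^3F[u]\|_F\le K|u|$. In particular $R$ is continuous and, taking traces,
\begin{equation}\label{basic}
|\nabla\Delta V|\le K\sqrt N,\qquad|\nabla\Delta^2V|\le K\sqrt N,\qquad|\Delta^2V|\le KN.
\end{equation}
Also $|\nabla V(x)|_N\le K(1+|x|_N)$. For $y,g\in\R^N$ put
\[
\Lambda(y,g)=\frac1{2N}\Big(\|\nabla^2V(y)\|_F^2-\Delta^2V(y)+2g\cdot\nabla\Delta V(y)-g\cdot\nabla^2V(y)g\Big).
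\]
A direct computation and It\^o's formula give
\[
G(x):=N^{-1}\cL U(x)=\Lambda(x,\nabla V(x)),\qquad\Gamma(t)=\mu_t(G).
\]
The two lemmas and the example below are proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:stab}
We have $|\Lambda(y,\nabla V(x))|\les1+|x|_N^2$ and, for all $x,y,z$,
\[
|\Lambda(y,\nabla V(x))-G(z)|\les R(z)\big(|x-z|_N+|y-z|_N\big)+|x-z|_N^2.
\]
\end{lemma}

The assumptions are easy to check for potentials which are finite sums
\begin{equation}\label{class}
V(x)=\sum_a\omega_a\phi_a(B_ax),\qquad\omega_a>0,\quad\|B_a\|_F\le L,\quad\sum_a\omega_aB_a^{\top}B_a\le LI.
\end{equation}
Here the $B_a$ are matrices with $N$ columns, the $\phi_a$ are $C^5$ functions whose derivatives of orders two to five are bounded by $L$ as multilinear forms, $|\nabla V(0)|_N\le L$, and $L$ does not depend on $N$.

\begin{lemma}\label{lem:class}
A potential of the form \eqref{class} satisfies item 1 of Assumption \ref{ass1}. Given item 2, it satisfies item 3 as soon as
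\begin{equation}\label{crit}
\sup_{t\le T}\ \sum_{a:\ \phi_a\text{ not quadratic}}\omega_a\,|B_a\,\mu_t(\nabla V)|^4\les N\qquad\text{for every }T.
\end{equation}
If $\pi$ satisfies \textup{LSI}$(K)$, then $\pi(D^2)\les1$.
\end{lemma}

\begin{example}\label{ex}
Let $\mu_0$ satisfy item 2. Then \eqref{crit} holds in each of the following cases.
\begin{enumerate}
\item[(a)] \emph{Interacting systems.} Each $B_a$ selects a bounded number of coordinates, and $\|\nabla V(0)\|_{\ell^4}^4+\mu_0(\|x\|_{\ell^4}^4)\les N$. This covers products, Gibbs fields on graphs of bounded degree, and mean-field pair interactions, for which $\omega_a=1/N$.
\item[(b)] \emph{Even potentials.} $V$ is even and $\mu_0$ is symmetric. An instance is the soft spin glass $\sum_if(x_i)-\frac12x\cdot Jx$, with $f$ even and any symmetric $J$ of bounded norm.
\item[(c)] \emph{Changes of measure from a Gaussian.} $V(x)=\frac12|x|^2+\Psi(Bx)$, where $\|B\|_F$ and the derivatives of $\Psi$ of orders one to five are bounded, and $x^0$ is deterministic with $|Bx^0|\les1$. Apart from the additional derivatives, this is the setting of \cite{KOS18} in coordinates in which the reference measure is standard. Assumption \ref{ass2} holds and, with $S_0=|x^0|_N^2$,
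\[
\Gamma(t)=\tfrac12(1-S_0)e^{-2t}+o(1),\qquad\cI=\sqrt{(1-S_0)_+/2}+o(1).
\]
\item[(d)] \emph{Bayesian logistic regression.} $V(x)=\frac12|x|^2+\sum_{j\le p}\log(1+e^{-y_jz_j\cdot x})$, with $p\asymp N$ i.i.d. observations, covariates $z_j\sim\cN(0,I/N)$, labels $y_j=\pm1$ drawn from a logistic model, and $\mu_0$ independent of the data. Both assumptions hold with constants which are tight with respect to the data. Hence our theorems hold in probability over the data.
\end{enumerate}
\end{example}

\section{Estimates for the Limiting Diffusion Process}\label{sec:diff}

We show that $G(X_t)$ is close to $\Gamma(t)$ outside an event of exponentially small probability. For $M\ge1$, $b\in\R$ and $r\in(0,1]$ define the compact set
\[
\cG_M(b,r)=\big\{x:\ |x-z|_N\le r\text{ for some $z$ with }R(z)\le M,\ |G(z)-b|\le r\big\}.
\]
On this set $|x|_N\le M$ and, by Lemma \ref{lem:stab}, $|G(x)-b|\les r$. No constant below depends on $r$.

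\begin{lemma}\label{lem:static}
If $\nu$ satisfies \textup{LSI}$(M)$ and $\nu(R^2)\le M^2/4$, then $\nu\big(\cG_M(\nu(G),r)^c\big)\le Ce^{-cr^2N}$.
\end{lemma}
\begin{proof}
Let $m$ be a median of $G$. Since $\nu(R\le M)\ge3/4$, the sets $A_\pm=\{R\le M,\ \pm(G-m)\ge0\}$ have measure at least $1/4$. By Lemma \ref{lem:stab}, $|G(x)-m|\les s+s^2$ with $s=N^{-1/2}\max_\pm\dist(x,A_\pm)$. Hence (F1) gives $\nu(|G-\nu(G)|)\les N^{-1/2}$. For $r\ge CN^{-1/2}$ the set $\{R\le M,\ |G-\nu(G)|\le r\}$ therefore has measure at least $1/4$, and we apply (F1) again. For smaller $r$ the bound is trivial.
\end{proof}

\begin{lemma}\label{lem:short}
Fix $T$. For $s,t\le T$ we have $|\Gamma(t)|\les1$ and $|\Gamma(t)-\Gamma(s)|\les|t-s|^{1/2}$. Moreover there is $M$ such that
\[
\Pb\big(X_t\notin\cG_M(\Gamma(t),r)\text{ for some }t\le T\big)\le CNe^{-cr^2N}.
\]
\end{lemma}
\begin{proof}
Gronwall's lemma and Assumption \ref{ass1} give $\mu_t(R^2)\les1$ and $\E|X_t-X_s|_N^2\les|t-s|$. The bounds on $\Gamma$ follow from Lemma \ref{lem:stab}. Next,
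\[
\Ent_{\mu_t}(f^2)=\int\Ent_{P_t(x,\cdot)}(f^2)\,\mu_0(dx)+\Ent_{\mu_0}(P_tf^2),\qquad\big|\nabla\sqrt{P_tf^2}\big|^2\le e^{2Kt}P_t|\nabla f|^2,
\]
the inequality coming from (F2). So $\mu_t$ satisfies LSI$(C)$, and Lemma \ref{lem:static} applies to all $\mu_t$, $t\le T$, with a common $M$.

We may assume that $r\ge CN^{-1/2}$ with $C$ large. Doob's inequality for $e^{|W_s|^2/4h}$ gives
\begin{equation}\label{BM}
\Pb\Big(\sup_{s\le h}|W_s|>u\Big)\le2^{N/2}e^{-u^2/4h}.
\end{equation}
Let $t_j=j/N$. Outside an event of probability $CNe^{-cr^2N}$, for every $t_j\le T$ we have $X_{t_j}\in\cG_M(\Gamma(t_j),r/4)$, and $W$ moves by at most $r\sqrt N/8$ from $W_{t_j}$ during $[t_j,t_{j+1}]$. During this interval $X$ then moves by at most $r\sqrt N/4$, by Gronwall's lemma, and $\Gamma$ moves by at most $r/4$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:long}
Let Assumption \ref{ass2} hold. There are constants $c_0,T_0,M_0$ such that Lemma \ref{lem:static} applies to $\pi$ with $M=M_0$, $|\Gamma(t)|\le Ce^{-c_0t}$ for all $t$, and
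\[
\Pb\big(X_t\notin\cG_{M_0}(0,r\vee e^{-c_0t})\text{ for some }t\in[T_0,T]\big)\le CNTe^{-cr^2N}
\]
for all $T\ge T_0$. The constants do not depend on $T$. In particular $\cI-\cI(T)\le Ce^{-c_0T/2}$.
\end{lemma}
\begin{proof}
We have $\pi(R^2)\les1$ and $\pi(G)=N^{-1}\pi(\cL U)=0$. Multiply the last inequality of (F2) by $e^{-C|x-y|^2}$, integrate against $\pi(dy)$ and use Jensen's inequality. This gives $(P_1f(x))^2\le e^{C(N+|x|^2)}\pi(f^2)$. By duality and (F3),
\[
\Ren(P_t(x,\cdot)|\pi)\les(N+|x|^2)e^{-t/K},\qquad t\ge1.
\]
By (F1) and the convexity of $\mathcal W_2^2$ we get $\mathcal W_2(\mu_t,\pi)^2\les Ne^{-t/K}$. Lemma \ref{lem:stab}, applied under an optimal coupling with $z\sim\pi$, yields $|\Gamma(t)|\les e^{-t/2K}$.

Put $c_0=1/(4K)$ and $r_t=r\vee e^{-c_0t}$. Since $\mu_0(|x|_N>C)\le e^{-N}$, the Cauchy-Schwarz inequality gives
\[
\mu_t(A)\le e^{-N}+\exp\big(CNe^{-t/K}\big)\pi(A)^{1/2},\qquad t\ge1.
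\]
Take $A=\cG_{M_0}(0,r_t/4)^c$ and note that $e^{-t/K}\le e^{-T_0/2K}r_t^2$ for $t\ge T_0$. If $T_0$ is large, Lemma \ref{lem:static} gives $\mu_t(A)\le Ce^{-cr^2N}$. We conclude with the grid argument of the previous proof, since $r_t\ge r_{t_j}/2$ on $[t_j,t_{j+1}]$.
\end{proof}

\section{Main Theorems and Heuristics of Proofs}\label{sec:main}

Equation \eqref{clock} has a unique solution, namely the inverse of
\begin{equation}\label{Theta}
\Theta(t)=\int_0^t\frac{ds}{h_\ell(\Gamma(s))}.
\end{equation}

\begin{theorem}\label{thm1}
Let Assumption \ref{ass1} hold, fix $\ell,T>0$, and let $\delta_k=\ell/\sqrt N$ for all $k$. The chain and the diffusion \eqref{LD} can be constructed on one probability space so that
\begin{equation}\label{strong}
\max_{k\le T\sqrt N}|x^k-X_{\tau_k}|=O_\Pb(1),\qquad\max_{k\le T\sqrt N}\big|\tau_k-\theta(k/\sqrt N)\big|=O_\Pb(N^{-1/4}).
\end{equation}
Consequently $\sup_{t\le T}|x^{[t\sqrt N]}-X_{\theta(t)}|_N=O_\Pb(N^{-1/8})$.
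\end{theorem}

The first norm in \eqref{strong} is not normalised: the error is of order $N^{-1/2}$ in a typical coordinate. The process $x(t)=X_{\theta(t)}$ solves the McKean-Vlasov equation
\[
dx(t)=-h_\ell\big(\E G(x(t))\big)\nabla V(x(t))\,dt+\sqrt{2h_\ell\big(\E G(x(t))\big)}\,d\widetilde W_t
\]
for a Brownian motion $\widetilde W$. In the next two theorems $n$ is a sequence of non-negative integers indexed by $N$.

\begin{theorem}\label{thm2}
Let Assumption \ref{ass1} hold and fix $T,\eps>0$. For any sequence of tuning strategies with caps $\bd\to0$,
\[
n\le\big(\sqrt{2e}\,\cI(T)-\eps\big)\sqrt N\quad\Longrightarrow\quad d(n)\to1.
\]
If Assumption \ref{ass2} also holds, the same is true for $T=\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and fix $\alpha\in(0,1)$ and $\eps>0$. For the adaptive algorithm \eqref{adapt}, with $C_\alpha$ as in \eqref{Calpha},
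\[
d(n)\to\begin{cases}1&\text{if }\ n\le(C_\alpha\cI-\eps)\sqrt N,\\[2pt]0&\text{if }\ (C_\alpha\cI+\eps)\sqrt N\le n\le N^{3/5}.\end{cases}
\]
\end{theorem}

If adaptation is stopped at a time in the second range and any deterministic step size is used afterwards, the distance remains $o(1)$ for ever, because the kernel then preserves $\pi$.

\subsection{Heuristic analysis of the acceptance probability}

The first three terms of \eqref{Q} are the error of the trapezoidal rule, which is approximately $\frac1{12}\nabla^3V[y-x,y-x,y-x]$. Replacing two of the three increments by their covariance $2\delta I$ turns this into $\frac\delta2(\Delta V(y)-\Delta V(x))$. We therefore expect that
\[
\E Q_\delta(x,y)\simeq-\delta\,\E[U(y)-U(x)]\simeq-\delta^2NG(x).
\]
The variance of $Q_\delta$ is of order $\delta^3N$, which is small when $\delta=\ell/\sqrt N$. The test thus hardly distorts the accepted moves, and the chain follows the diffusion, read at the clock $\tau_k$. Since $G(X_t)\simeq\Gamma(t)$, the clock advances on average by $h_\ell(\Gamma(\tau_k))/\sqrt N$ per step. This is \eqref{clock}.

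\subsection{Heuristic derivation of the cost}

If $\Gamma>0$, the speed $\ell e^{-\ell^2\Gamma}$ is largest when $\ell^2\Gamma=1/2$. The acceptance probability is then $e^{-1/2}$ and the speed is $(2e\Gamma)^{-1/2}$. For Gaussian targets this maximisation can be read off the limit in \cite{CRR05}. If $\Gamma\le0$, the speed can be made arbitrarily large. Integrating the inverse speed gives $\sqrt{2e}\,\cI$. The diffusion may need a time of order $\log N$ to mix, but $\Gamma$ decays exponentially, so almost all of this time can be covered with steps much larger than $N^{-1/2}$.

The difficulty is that there are points at which the chain is almost certain to reject. We must show that it avoids them, without independence between coordinates and without a closed equation for $G(x^k)$. The key observation is that in $n$ steps the tests produce only $n$ bits. When $n$ is of order $\sqrt N$, this is too little information to steer the chain into an event whose probability under the diffusion is $e^{-cN}$.

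\section{Comparison Argument}\label{sec:comp}

The next proposition makes this observation precise. The use of Girsanov's theorem to compare an Euler scheme with the diffusion is standard \cite{Dal17,CELSZ22}. We apply it separately to each possible sequence of decisions.

\begin{prop}\label{prop:comp}
Let $M,T\ge1$, and let $A_t\subset\{|x|_N\le M\}$, $t\le T$, be sets such that $\{(t,x):x\in A_t\}$ is Borel. For every tuning strategy with cap $\bd\le c$ and every $n$,
\[
\Pb\big(\tau_k\le T\text{ and }x^k\notin A_{\tau_k}\text{ for some }k\le n\big)\le2^ne^{C\bd NT}\,\Pb\big(X_t\notin A_t\text{ for some }t\le T\big)^{1/2}.
\]
The constants depend only on $K$ and $M$.
\end{prop}
\begin{proof}
After adding independent Brownian bridges, we may assume that $\xi^k=\beta^k(1)$, where $\beta^k$ is a Brownian motion on $[0,1]$ which is $\cF_{k+1}$-measurable and independent of $\cF_k$.

Fix $w\in\{0,1\}^n$. We build a path $Z$ which uses the step sizes $\delta_k$ of the chain but the decisions $w$. Set $s_0=0$ and $Z_0=x^0$. For $k<n$, put
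\[
\delta_k'=\delta_kw_k\mathbf 1\{s_k\le T,\ |Z_{s_k}|_N\le M\},\qquad s_{k+1}=s_k+\delta_k',\qquad W^k_t=\sqrt{\delta_k}\,\beta^k(t/\delta_k),
\]
\[
Z_{s_k+t}=Z_{s_k}-t\nabla V(Z_{s_k})+\sqrt2\,W^k_t,\qquad0\le t\le\delta_k'.
\]
Thus $\delta_k'$ is $\cF_k$-measurable and, given $\cF_k$, $W^k$ is a Brownian motion. After time $s_n$ let $Z$ follow \eqref{LD} with independent noise. Let $E_w$ be the event that $Z_t\notin A_t$ for some $t\le T$.

Suppose that the event in the statement occurs, first at index $k$, and that $(\gamma^0,\dots,\gamma^{n-1})=w$. By induction $s_j=\tau_j$ and $Z_{s_j}=x^j$ for $j\le k$, so $E_w$ occurs. It therefore suffices to bound $\Pb(E_w)$ for each $w$.

Put $\vartheta^k_t=(\nabla V(Z_{s_k})-\nabla V(Z_{s_k+t}))/\sqrt2$ and
\[
L_k=\exp\Big(\int_0^{\delta_k'}\vartheta^k_t\cdot dW^k_t-\frac12\int_0^{\delta_k'}|\vartheta^k_t|^2dt\Big),\qquad L=\prod_{k<n}L_k.
\]
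We have $|\vartheta_t^k|^2\les t^2N+|W^k_t|^2$ for $t\le\delta_k'$. By Jensen's inequality, $\E\exp(\lambda\int_0^\delta|W_t|^2dt)\le(1-2\lambda\delta^2)^{-N/2}$. For small $\bd$ this verifies Novikov's condition given $\cF_k$. With the Cauchy-Schwarz inequality it also gives
\[
\E[L_k^{-1}|\cF_k]\le\E\Big[\exp\Big(3\int_0^{\delta_k'}|\vartheta^k_t|^2dt\Big)\Big|\cF_k\Big]^{1/2}\le e^{CN(\delta_k')^2}.
\]
Hence $L^{-1}\exp(-CN\sum_k(\delta_k')^2)$ has mean at most one. As $\sum_k(\delta_k')^2\le\bd(T+\bd)$, we obtain $\E L^{-1}\le e^{C\bd NT}$.

By Girsanov's theorem, under the probability $L\,d\Pb$ and given $\cF_k$, the piece of $Z$ on $[s_k,s_{k+1}]$ is a Langevin path of known duration started from $Z_{s_k}$. Backward induction on $k$ and the Markov property show that, given $\cF_k$, the whole path $Z_{s_k+\cdot}$ is a Langevin path started from $Z_{s_k}$. So $Z$ has the law of $X$ under $L\,d\Pb$, and
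\[
\Pb(E_w)^2\le\E[L^{-1}]\,\E[L\mathbf 1_{E_w}]\le e^{C\bd NT}\,\Pb\big(X_t\notin A_t\text{ for some }t\le T\big).\qedhere
\]
\end{proof}

\section{Analysis of the Acceptance Probability}\label{sec:acc}

\begin{lemma}\label{lem:acc}
Let $|x|_N\le M$ and $\delta\le1$, and let $Q=Q_\delta(x,y)$ with $y$ as in \eqref{prop}. With constants depending only on $K$ and $M$:
\begin{enumerate}
\item[(i)] $|\E Q|\les\delta^2N$. If $x\in\cG_M(b,r)$, then $|\E Q+\delta^2Nb|\les\delta^2N(r+\sqrt\delta)$.
\item[(ii)] $\Var\,Q\les\delta^3N$. Hence $|a_\delta(x)-1\wedge e^{\E Q}|\les(\delta^3N)^{1/2}$.
\item[(iii)] If $\delta^3N\le c$, then $\E e^{Q-\E Q}\les1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=\nabla V(x)$, $H=\nabla^2V$ and $e=\nabla V(y)-g$. Realise $y$ as $Y_\delta$, where $Y_s=x-sg+\sqrt2W_s$ has generator $\mathcal A=\Delta-g\cdot\nabla$. Then $\E|Y_s-x|_N^2\les s$. By It\^o's formula and \eqref{basic},
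\begin{equation}\label{e}
e=\sqrt2\int_0^\delta H(Y_s)\,dW_s+\int_0^\delta\mathcal A\nabla V(Y_s)\,ds,\qquad|\mathcal A\nabla V|\les\sqrt N.
\end{equation}

\emph{Proof of (i).} Substituting \eqref{prop} into \eqref{Q} gives
\[
Q=V(x)-V(y)-\delta\,g\cdot\nabla V(y)+\sqrt{\delta/2}\;\xi\cdot(g+\nabla V(y))-\tfrac\delta4|e|^2.
\]
Let $\psi(s)=\E V(Y_s)$. By Gaussian integration by parts, the third and fourth terms together have mean $\delta\,\E\mathcal AV(y)=\delta\psi'(\delta)$. Since $\psi(0)-\psi(\delta)+\delta\psi'(\delta)=\int_0^\delta s\psi''(s)ds$,
\[
\E Q=\int_0^\delta s\,\E\mathcal A^2V(Y_s)\,ds-\tfrac\delta4\E|e|^2,\qquad\mathcal A^2V=\|H\|_F^2-2N\Lambda(\cdot,g).
\]
By \eqref{smooth}, $\E\|H(Y_s)\|_F^2=\|H(x)\|_F^2+O(\sqrt\delta N)$ for $s\le\delta$. Then \eqref{e} gives $\E|e|^2=2\delta\|H(x)\|_F^2+O(\delta^{3/2}N)$. The two terms in $\|H(x)\|_F^2$ cancel, leaving
\[
\E Q=-2N\int_0^\delta s\,\E\Lambda(Y_s,g)\,ds+O(\delta^{5/2}N).
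\]
Both claims now follow from Lemma \ref{lem:stab}.

\emph{Proof of (ii).} Differentiating \eqref{Q},
\[
2\nabla_yQ=-e+H(y)\big(y-x-\delta\nabla V(y)\big),\qquad2\nabla_y^2Q=\nabla^3V(y)\big[y-x-\delta\nabla V(y)\big]-\delta H(y)^2.
\]
Since $|y-x|+\delta|\nabla V(y)|\les\sqrt\delta(|\xi|+\sqrt N)$ and $\nabla_\xi=\sqrt{2\delta}\,\nabla_y$,
\begin{equation}\label{derQ}
|\nabla_\xi Q|\les\delta(|\xi|+\sqrt N),\qquad\|\nabla^2_\xi Q\|_F\les\delta^{3/2}(|\xi|+\sqrt N).
\end{equation}
Integration by parts gives
\[
2\E\nabla_yQ=-\E e+2\delta\,\E\nabla\Delta V(y)-\delta\,\E\big[H(y)(g+\nabla V(y))\big],
\]
which has norm $O(\delta\sqrt N)$ by \eqref{e} and \eqref{basic}. Two applications of the Gaussian Poincar\'e inequality yield
\begin{equation}\label{gradQ}
\Var\,Q\le\E|\nabla_\xi Q|^2\le|\E\nabla_\xi Q|^2+\E\|\nabla_\xi^2Q\|_F^2\les\delta^3N.
\end{equation}
The bound on $a_\delta(x)$ follows because $s\mapsto1\wedge e^s$ is $1$-Lipschitz.

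\emph{Proof of (iii).} By (F5) it suffices to bound $\E e^{2|\nabla_\xi Q|^2}$. Let $f(\xi)$ be the value of $|\nabla_\xi Q|$ at the projection of $\xi$ onto the ball of radius $2\sqrt N$. By \eqref{derQ} and \eqref{gradQ}, the Lipschitz constant and the median of $f$ are $O((\delta^3N)^{1/2})$. Gaussian concentration gives $\E e^{2f^2}\les1$ if $c$ is small. By \eqref{derQ} and the Cauchy-Schwarz inequality, the complement of the ball contributes at most $e^{C\delta^2N-N/4}\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

Let $\delta=\ell/\sqrt N$, $n=[T\sqrt N]$ and $r=C_1N^{-1/4}$. Apply Proposition \ref{prop:comp} and Lemma \ref{lem:short} on $[0,\ell T+1]$. The factor in the proposition is $e^{O(\sqrt N)}$, while $r^2N=C_1^2\sqrt N$. If $C_1$ is large then, with high probability,
\begin{equation}\label{good1}
x^k\in\cG_M(\Gamma(\tau_k),r)\qquad\text{for all }k\le n.
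\end{equation}

\subsection{Analysis of the Clock}

On the event \eqref{good1}, Lemma \ref{lem:acc} gives $\ell a_k=h_\ell(\Gamma(\tau_k))+O(N^{-1/4})$. By Lemma \ref{lem:short}, $1/h_\ell(\Gamma(\cdot))$ is bounded and H\"older continuous with exponent $1/2$. Hence, with $\Theta$ as in \eqref{Theta},
\[
\Theta(\tau_k)=\sum_{j<k}\frac{\gamma^j\delta}{h_\ell(\Gamma(\tau_j))}+O(\sqrt\delta)=\frac k{\sqrt N}+\sum_{j<k}\frac{(\gamma^j-a_j)\delta}{h_\ell(\Gamma(\tau_j))}+O(N^{-1/4}).
\]
The last sum is a martingale with second moment $O(n\delta^2)=O(N^{-1/2})$. Since $\theta=\Theta^{-1}$ is $\ell$-Lipschitz, Doob's inequality gives the second bound in \eqref{strong}.

\subsection{Analysis of the Noise}

Let $z^0=x^0,z^1,z^2,\dots$ be the successive accepted states. They form a Markov chain
\[
z^{j+1}=z^j-\delta\nabla V(z^j)+\sqrt{2\delta}\,\tilde\xi^j,
\]
in which $\tilde\xi^j$ has conditional density $(1\wedge e^Q)/a_\delta(z^j)$ with respect to $\cN(0,I)$. If $|z^j|_N\le M$, then $a_\delta(z^j)\ge e^{-\E|Q|}\ge c$ by Lemma \ref{lem:acc}. The relative entropy of this density is at most its variance, which is $O(\Var\,Q)=O(\delta^3N)=O(\delta)$.

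Using (F1) and an optimal coupling at each step, we construct the $z^j$ together with standard Gaussian vectors $\zeta^j$, each independent of the past, so that
\begin{equation}\label{couple}
\E\big[|\tilde\xi^j-\zeta^j|^2\,\mathbf 1\{|z^j|_N\le M\}\big]\les\delta.
\end{equation}
Let $W$ be a Brownian motion with $W_{(j+1)\delta}-W_{j\delta}=\sqrt\delta\,\zeta^j$, completed by independent bridges. Let $X$ solve \eqref{LD} with $X_0=x^0$. Recover $(x^k)$ from $(z^j)$ by inserting conditionally independent geometric holding times with parameters $a_\delta(z^j)$. Then $x^k=z^{\tau_k/\delta}$.

With $\underline s=\delta[s/\delta]$ we have
\[
z^j-X_{j\delta}=-\delta\sum_{i<j}\big(\nabla V(z^i)-\nabla V(X_{i\delta})\big)+\sqrt{2\delta}\sum_{i<j}(\tilde\xi^i-\zeta^i)+\int_0^{j\delta}\big(\nabla V(X_s)-\nabla V(X_{\underline s})\big)ds.
\]
Let $J$ be the first index with $|z^J|_N>M$. By \eqref{couple}, the maximum of the second term over $j\le J\wedge n$ has mean $O(n\delta)=O(1)$. By It\^o's formula the third term equals
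\[
\int_0^{j\delta}(\underline s+\delta-s)\Big(\cL\nabla V(X_s)\,ds+\sqrt2\,\nabla^2V(X_s)\,dW_s\Big).
\]
Here $|\cL\nabla V(x)|\les\sqrt N+|x|$ and $\|\nabla^2V\|_F\les\sqrt N$, so its maximum has mean $O(\delta\sqrt N)=O(1)$. The discrete Gronwall lemma gives $\E\max_{j\le J\wedge n}|z^j-X_{j\delta}|\les1$. On the event \eqref{good1} we have $\tau_n/\delta<J$, and the first bound in \eqref{strong} follows.

Finally, \eqref{BM} and Gronwall's lemma show that, with high probability, $|X_t-X_s|_N\les N^{-1/8}$ for all $s,t\le\ell T+1$ with $|t-s|\le N^{-1/4}$. Together with \eqref{strong} this gives the last claim. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

We may assume that $T\ge1$. By Lemma \ref{lem:short}, $n\les\sqrt N$. Since $\sqrt{2e}<3$, the theorem for finite $T$ follows from the two lemmas below, the second being used with $\eps/3$. The case $T=\infty$ then follows from Lemma \ref{lem:long}. Both lemmas hold for any tuning strategies with $\bd\to0$ and any $n\les\sqrt N$.

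\begin{lemma}\label{lem:speed}
For every $\eps>0$, with high probability $\cI(\tau_n\wedge T)\le n/\sqrt{2eN}+\eps$.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $\eps>0$. If $\cI(\tau_n\wedge T)\le\cI(T)-\eps$ with high probability, then $d(n)\to1$.
\end{lemma}

\subsection{The Maximal Speed of the Clock}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
Put $r=(\bd+N^{-1/2})^{1/4}$, so that $r\to0$ and $n+\bd N=o(r^2N)$. Let $E_k$ be the event that $\tau_k\le T$ and $x^k\in\cG_M(\Gamma(\tau_k),r)$. By Proposition \ref{prop:comp} and Lemma \ref{lem:short}, with high probability $E_k$ holds for every $k\le n$ such that $\tau_k\le T$.

Fix $\kappa\in(0,1)$ and set $b_k=(\Gamma(\tau_k)-\kappa)_+\mathbf 1_{E_k}$ and $Y_k=\gamma^k\delta_k\sqrt{b_k}$. If $b_k>0$, Lemma \ref{lem:acc} shows that the conditional mean of $Q_{\delta_k}(x^k,y^k)$ is at most $-\delta_k^2N(b_k+\kappa/2)$, and that its conditional variance is $O(\delta_k^3N)$. By Chebyshev's inequality,
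\[
a_k\le e^{-\delta_k^2Nb_k}+\frac C{\kappa^2\delta_kN}.
\]
Since $se^{-s^2}\le(2e)^{-1/2}$ and $s^2e^{-s^2}\le1$,
\[
\E[Y_k|\cF_k]\le\frac1{\sqrt{2eN}}+\frac C{\kappa^2N},\qquad\E[Y_k^2|\cF_k]\le\frac C{\kappa^2N}.
\]
The martingale $\sum_{k<n}(Y_k-\E[Y_k|\cF_k])$ has second moment $O(n/N)\to0$. So, with high probability, $\sum_{k<n}Y_k\le n/\sqrt{2eN}+\eps/2$.

On $E_k$, the H\"older continuity of $\Gamma$ gives $\sqrt{\Gamma(t)_+}\le\sqrt{b_k}+\sqrt{2\kappa}$ for $t\in[\tau_k,\tau_{k+1}\wedge T]$. Hence $\cI(\tau_n\wedge T)\le\sum_{k<n}Y_k+T\sqrt{2\kappa}$ with high probability. It remains to take $\kappa$ small.
\end{proof}

\subsection{Distinguishing the Chain from the Target}

The distinguishing set consists of the points from which the diffusion is likely to see a macroscopic increase of $U$.

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $t_0<T$ be the largest time with $\cI(t_0)\le\cI(T)-\eps$. Then $\tau_n\le t_0$ with high probability, and $\Gamma(t_1)\ge(\eps/T)^2$ for some $t_1\in[t_0,T]$. By Lemma \ref{lem:short} on $[0,T+1]$ there are $\sigma\in(0,1]$ and $b>0$, independent of $N$, such that $\int_{t_1}^{t_1+\sigma}\Gamma\ge2b$. Define
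\[
\mathcal E=\Big\{\omega\in C([0,T+1];\R^N):\ \max_{s\le T}\int_s^{s+\sigma}G(\omega_t)\,dt>b\Big\},\qquad S=\big\{x:\ \Pb_x(X\in\mathcal E)>\tfrac12\big\},
\]
where $\Pb_x$ refers to the diffusion started at $x$. The set $\mathcal E$ is open and $X$ depends continuously on $x$, so $S$ is open.

We first show that $\pi(S)\to0$. Let $X$ be stationary, hence reversible, and put $T'=T+1$. Add It\^o's formulae for $U(X)$ and for its time reversal on $[0,T']$, as in the forward-backward decomposition of Lyons and Zheng \cite{LZ88}. This gives
\[
-2N\int_0^tG(X_s)\,ds=M_t+\hat M_{T'}-\hat M_{T'-t},
\]
where $M$ and $\hat M$ are martingales with second moments at most $2T'\pi(|\nabla U|^2)$. Now $2\nabla U=\nabla^2V\nabla V-\nabla\Delta V$ and $\pi(|\nabla V|^2)=\pi(\Delta V)\le KN$, so $\pi(|\nabla U|^2)\les N$. By Doob's inequality $\Pb_\pi(X\in\mathcal E)\les1/N$, and therefore $\pi(S)\les1/N$.

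Next let $X_0\sim\mu_0$, and let $\varsigma$ be the first time at which $X\notin S$. By the strong Markov property, on $\{\varsigma\le t_0\}$ the path $X_{\varsigma+\cdot}$ lies outside $\mathcal E$ with conditional probability at least $1/2$. Thus
\[
\Pb(\varsigma\le t_0)\le2\,\Pb\Big(\int_{t_1}^{t_1+\sigma}G(X_t)\,dt\le b\Big)\le CNe^{-cN},
\]
by Lemma \ref{lem:short} with a small fixed $r$. The same lemma shows that $X$ leaves the ball $B=\{|x|_N\le M\}$ before time $T$ with probability at most $CNe^{-cN}$. Apply Proposition \ref{prop:comp} with $A_t=S\cap B$ for $t\le t_0$ and $A_t=B$ for $t>t_0$. As $n+\bd N=o(N)$, we obtain $\Pb(\tau_n\le t_0,\ x^n\notin S)\to0$. Hence $d(n)\ge\Pb(x^n\in S)-\pi(S)\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:p3}

In this section $\eta$ and $\bd$ are as in \eqref{adapt}, $c_0,T_0,M_0$ are as in Lemma \ref{lem:long}, and
\[
\bar n=[N^{3/5}],\qquad m=[N^{1/3}],\qquad r=N^{-1/8},\qquad\lambda=\log(1/\alpha),\qquad\ell_k=\sqrt N\delta_k.
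\]
These choices give $\sqrt{\bd}\le r$, and $\bd^3N$, $\bd^2Nr$ and $m\bd$ all tend to zero. The last stage of the proof uses the following result, which is proved in Appendix \ref{appB}.

\begin{prop}\label{prop:final}
Let Assumption \ref{ass2} hold and let $(\tilde x^k)$ be the MALA chain with constant step size $\bd$ and any initial law. Suppose that, with high probability, $\tilde x^k\in\cG_*:=\cG_{M_0}(0,r)$ for all $k\le\sqrt N$. Then $\|\Law(\tilde x^n)-\pi\|_{\TV}\to0$ uniformly in $n\ge C\bd^{-1}\log N$.
\end{prop}

Fix $T\ge T_0+1$. Since $\tau_{\bar n}\le N^{3/20}$, we apply Proposition \ref{prop:comp} with horizon $N^{3/20}$. Its factor is $\exp(O(N^{7/10}))$, while $r^2N=N^{3/4}$. By Lemmas \ref{lem:short} and \ref{lem:long}, with high probability, for all $k\le\bar n$,
\begin{equation}\label{good3}
x^k\in\cG_M(\Gamma(\tau_k),r)\ \text{ if }\tau_k\le T,\qquad x^k\in\cG_{M_0}(0,r\vee e^{-c_0\tau_k})\ \text{ if }\tau_k\ge T_0.
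\end{equation}
By Azuma's inequality and a union bound, also with high probability,
\begin{equation}\label{azuma}
\Big|\sum_{i=j}^{k-1}(\gamma^i-a_i)\Big|\le\sqrt{k-j}\,\log N\qquad\text{for all }j<k\le\bar n.
\end{equation}
Let $\Omega_T$ be the event that \eqref{good3} and \eqref{azuma} hold. On $\Omega_T$ the terms $o(1)$ below are deterministically and uniformly small.

\subsection{Analysis of the Step Size}

\begin{lemma}\label{lem:track}
On $\Omega_T$ we have $v_k\ge-1-\log N$ for all $k\le\bar n$. Moreover, fix $\kappa>0$, and let $m\le k\le\bar n$ and $v^*\in[-\log N,\frac12+\log\bd]$.
\begin{enumerate}
\item[(a)] If $a_i\ge\alpha+\kappa$ for every $i\in[k-m,k)$ with $v_i\le v^*$, then $v_k\ge v^*-o(1)$.
\item[(b)] If $a_i\le\alpha-\kappa$ for every $i\in[k-m,k)$ with $v_i\ge v^*$, then $v_k\le v^*+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $v_i\le v^*$ and $a_i\ge\alpha+\kappa$ for all $i\in[j,k)$. The truncation in \eqref{adapt} does not act during these steps, so \eqref{azuma} gives
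\begin{equation}\label{drift}
v_k\ge v_j+\eta\big(\kappa(k-j)-\sqrt{k-j}\,\log N\big)\ge v_j-\frac{\eta\log^2N}{4\kappa}.
\end{equation}
First take $v^*=-\log N$. By Lemma \ref{lem:acc}, $v_i\le v^*$ implies $a_i\ge(1+\alpha)/2$. Each excursion below $v^*$ begins at a value $v_j\ge v^*-\eta$, so \eqref{drift} proves the first claim.

For (a), assume that $v_k\le v^*$, and let $j\ge k-m$ be the smallest index such that $v_i\le v^*$ on $[j,k]$. If $j=k-m$, the first inequality in \eqref{drift} gives $v_k\ge-1-\log N+\kappa N^{1/12}/2$, which is impossible. So $v_j\ge v^*-\eta$, and (a) follows from the second inequality. The proof of (b) is symmetric, because the truncation can only decrease $v$.
\end{proof}

\begin{lemma}\label{lem:step}
On $\Omega_T$, for $m\le k\le\bar n$,
\begin{align}
\ell_k^{-1}&=\sqrt{\Gamma(\tau_k)_+/\lambda}+o(1)&&\text{if }\tau_k\le T,\label{step1}\\
\ell_k^{-1}&\le C_0e^{-c_0\tau_k/2}\vee N^{-1/20}&&\text{if }\tau_k\ge T_0+1,\label{step2}
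\end{align}
where $C_0$ does not depend on $T$.
\end{lemma}
\begin{proof}
For $i\in[k-m,k)$ we have $0\le\tau_k-\tau_i\le m\bd=o(1)$.

Let $\tau_k\le T$ and put $p=\sqrt{\Gamma(\tau_k)_+/\lambda}\les1$. By \eqref{good3} and Lemmas \ref{lem:short} and \ref{lem:acc},
\[
a_i=\exp\big(-\ell_i^2(\lambda p^2+o(1))\big)+o(1),\qquad i\in[k-m,k).
\]
Fix $s>0$. There is $\kappa>0$, depending on $s$, such that $a_i\ge\alpha+\kappa$ whenever $\ell_i\le1/(p+s)$. Lemma \ref{lem:track}(a) with $e^{v^*}=N^{-1/2}/(p+s)$ gives $\ell_k^{-1}\le p+s+o(1)$. Likewise, if $p\ge2s$, then $a_i\le\alpha-\kappa$ whenever $\ell_i\ge1/(p-s)$, and part (b) gives $\ell_k^{-1}\ge p-s-o(1)$. If $p<2s$, then $\ell_k^{-1}\ge p-2s$ trivially. As $s$ is arbitrary, \eqref{step1} follows.

Let $\tau_k\ge T_0+1$. Since $\bd^2Nr\to0$, \eqref{good3} and Lemma \ref{lem:acc} give $a_i\ge1-C\delta_i^2Ne^{-c_0\tau_k}-o(1)$, with $C$ independent of $T$. So $a_i\ge(1+\alpha)/2$ whenever $\delta_i\le\delta^*:=cN^{-1/2}e^{c_0\tau_k/2}$. Lemma \ref{lem:track}(a) with $v^*=\log\delta^*\wedge(\frac12+\log\bd)$ gives $v_k\ge v^*-\frac12$. Hence $\delta_k\ge(\delta^*/2)\wedge\bd$, which is \eqref{step2}.
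\end{proof}

\subsection{Counting the Steps}

Let $T_1=c_0^{-1}\log N$. On $\Omega_T$, consider $n\le\bar n$ with $\tau_n\le T_1+1$. We count the accepted moves in two ways.

The truncation of $v$ acts only at accepted steps of size $\bd$. There are at most $\tau_n/\bd$ of these, and each lowers $v$ by at most $\eta$. Summing \eqref{adapt} therefore gives
\[
\sum_{k<n}\gamma^k=\alpha n+O\big(\eta^{-1}\log N+\bd^{-1}\log N\big)=\alpha n+o(\sqrt N).
\]
On the other hand $\gamma^k=\sqrt N\ell_k^{-1}(\tau_{k+1}-\tau_k)$. The first $m$ steps contribute $o(\sqrt N)$ to the sum and $o(1)$ to the clock. By Lemma \ref{lem:step} and the H\"older continuity of $\Gamma$,
\[
\frac1{\sqrt N}\sum_{k<n}\gamma^k=\lambda^{-1/2}\,\cI(\tau_n\wedge T)+O(e^{-c_0T/2})+o(1),
\]
where the constant in the $O$ term does not depend on $T$. We have $C_\alpha=1/(\alpha\sqrt\lambda)$ and $\cI-\cI(T)\les e^{-c_0T/2}$. As $T$ is arbitrary,
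\begin{equation}\label{count}
\max\Big\{\big|n/\sqrt N-C_\alpha\cI(\tau_n)\big|:\ n\le\bar n,\ \tau_n\le T_1+1\Big\}\to0\quad\text{in probability}.
\end{equation}

Suppose that $n\le(C_\alpha\cI-\eps)\sqrt N$. Choose $T$ with $C_\alpha(\cI-\cI(T))\le\eps/3$, and let $n'$ be the smaller of $n$ and the first index at which the clock reaches $T_1$. By \eqref{count}, with high probability $\cI(\tau_{n'})\le\cI(T)-\eps/(3C_\alpha)$. This forces $\tau_{n'}<T$, so $n'=n$. Lemma \ref{lem:test} gives $d(n)\to1$.

Suppose instead that $(C_\alpha\cI+\eps)\sqrt N\le n\le\bar n$, and let $n_1=\lceil(C_\alpha\cI+\eps/2)\sqrt N\rceil$. By \eqref{count}, $\tau_{n_1}>T_1$ with high probability. Then \eqref{good3} and \eqref{step2} give $x^k\in\cG_*$ and $\delta_k=\bd$ for all $k\in[n_1,\bar n]$. Let $\tilde x$ be the chain with constant step size $\bd$ started from $x^{n_1}$ and driven by the same noise. With high probability $\tilde x^k=x^{n_1+k}\in\cG_*$ for all $k\le\bar n-n_1$. Since $\bd^{-1}\log N=o(\sqrt N)$, Proposition \ref{prop:final} gives $d(n)\to0$. \qed

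\appendix
\section{Proofs of the Results in Section \ref{sec:2}}\label{appA}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
The first bound follows from \eqref{smooth} and \eqref{basic}. Let $g=\nabla V(x)$ and $g_0=\nabla V(z)$, so that $|g-g_0|\le K|x-z|$ and $|g_0|_N\le KR(z)$. The vector
\[
2N\nabla_y\Lambda(y,g_0)=\nabla\|\nabla^2V\|_F^2-\nabla\Delta^2V+2(\nabla^2\Delta V)g_0-\nabla^3V[g_0,g_0]
\]
has norm $O(R(z)\sqrt N)$ for all $y$. Hence $|\Lambda(y,g_0)-G(z)|\les R(z)|y-z|_N$. Finally,
\[
2N|\Lambda(y,g)-\Lambda(y,g_0)|\le K|g-g_0|\big(2\sqrt N+2|g_0|+|g-g_0|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:class}]
We have $|u\cdot\nabla^2Vu|\le L\sum_a\omega_a|B_au|^2\le L^2|u|^2$. Also $\nabla^3V[u]=\sum_a\omega_aB_a^\top T_aB_a$ with $\|T_a\|\le L|B_au|$. For any matrix $S$, the Cauchy-Schwarz inequality gives
\[
|\mathrm{tr}(S\,\nabla^3V[u])|\le L\sum_a\omega_a|B_au|\,\|B_aS\|_F\|B_a\|_F\le L^3|u|\,\|S\|_F.
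\]
So $V$ satisfies \eqref{smooth}. The same argument applies to $\Delta V(x)=\sum_a\omega_a\psi_a(B_ax)$, because $\psi_a=\mathrm{tr}(B_a^\top\nabla^2\phi_aB_a)$ has second and third derivatives bounded by $L^3$.

Let $\sum'$ denote the sum over the non-quadratic terms. From $|u\cdot\nabla^3V[g,g]|\le L\sum'\omega_a|B_ag|^2|B_au|$ we get
\[
D(x)^2\les N^{-1}{\textstyle\sum'}\,\omega_a|B_a\nabla V(x)|^4.
\]
Let $\nu$ satisfy LSI$(C)$. Each coordinate of $B_a\nabla V$ is Lipschitz, with constant at most $L^2$ times the norm of the corresponding row of $B_a$. By (F1) and Minkowski's inequality, $\nu(|B_a(\nabla V-\nu(\nabla V))|^4)\les\|B_a\|_F^4$. Since $\sum_a\omega_a\|B_a\|_F^4\le L^3N$,
\[
\nu(D^2)\les1+N^{-1}{\textstyle\sum'}\,\omega_a|B_a\nu(\nabla V)|^4.
\]
We apply this to $\pi$, for which $\pi(\nabla V)=0$, and to $\mu_t$. The logarithmic Sobolev inequality for $\mu_t$ was derived in the proof of Lemma \ref{lem:short} from items 1 and 2 only.
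\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
(a) The absolute row sums of $\nabla^2V$ are bounded, so $\nabla V$ is Lipschitz in $\ell^4$, uniformly in $N$. Gronwall's lemma gives $\E\|\nabla V(X_t)\|_{\ell^4}^4\les N$ for $t\le T$. Since $\sum_a\omega_a|B_ag|^4\les\|g\|_{\ell^4}^4$, \eqref{crit} follows.

(b) Here $\mu_t(\nabla V)=0$. A quadratic form of bounded norm is brought to the form \eqref{class} by diagonalisation.

(c) Since $\nabla V(x)=x+O(1)$, the diffusion stays at bounded distance from the Ornstein-Uhlenbeck process driven by the same noise. So $\E|B\nabla V(X_t)|^2\les1$, which gives \eqref{crit}, and $\E|X_t|_N^2=1+(S_0-1)e^{-2t}+O(N^{-1/2})$. The trace norm of $\nabla^2V-I$ is bounded, as are $|\nabla\Delta V|$ and $|\Delta^2V|$. Hence $2NG(x)=N-|x|^2+O(1+|x|+|Bx|^2)$, which gives the formula for $\Gamma$. A standard Gaussian measure whose potential is perturbed by a Lipschitz function satisfies a logarithmic Sobolev inequality with a constant depending only on the Lipschitz constant \cite{AS94}. Also $\pi(x\cdot\nabla V)=N$ gives $\pi(|x|^2)\les N$. So Assumption \ref{ass2} holds, and the formula for $\cI$ follows from Lemma \ref{lem:long}.

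(d) Let $B$ be the matrix with i.i.d. rows $b_j=y_jz_j$. If $x^*$ is the true parameter, $b_j$ has density proportional to $e^{-N|b|^2/2}/(1+e^{-b\cdot x^*})$. Thus the law of $B$ satisfies LSI$(1/N)$. The norm of $B$ equals that of the Gaussian design matrix, so for a large constant $L$ the convex set $\mathcal K=\{\|B\|\le L\}$ has probability tending to one. On $\mathcal K$ the potential is of the form \eqref{class} and $1$-strongly convex, so Assumption \ref{ass2} holds.

Put $F_j(B)=\sup_{t\le T}|b_j\cdot\mu_t(\nabla V)|$. On $\mathcal K$, both $\mu_t(\nabla V)$ and its time derivative $\mu_t(\cL\nabla V)$ have norm $O(\sqrt N)$. Hence $\sum_jF_j^2\les N$ and, by exchangeability, $\E[F_j^2\mathbf 1_{\mathcal K}]\les1$. Replacing $B$ by $B'\in\mathcal K$ changes $\nabla V(x)$ by $O((\sqrt N+|x|)\|B-B'\|_F)$. By Gronwall's lemma, $F_j$ is therefore $C\sqrt N$-Lipschitz on $\mathcal K$. A Lipschitz extension of $F_j$ has bounded median, so (F1) gives $\E[F_j^4\mathbf 1_{\mathcal K}]\les1$. Thus $N^{-1}\sum_jF_j^4$ is tight for each $T$, which is \eqref{crit}.
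\end{proof}

\section{Proof of Proposition \ref{prop:final}}\label{appB}

Write $\delta=\bd$, and let $q$ and $\sP$ be the proposal kernel and the MALA kernel. By Lemmas \ref{lem:acc} and \ref{lem:static},
\begin{equation}\label{star}
\inf_{x\in\cG_*}a_\delta(x)\to1,\qquad\sup_{x\in\cG_*}\E e^{Q_\delta(x,y)}\les1,\qquad s:=\pi(\cG_*^c)\le Ce^{-cN^{3/4}}.
\end{equation}

\medskip\noindent{\bf Step 1: a bound on the density.} We have
\[
\frac{\pi q(x)}{\pi(x)}=\int q(x,y)e^{Q_\delta(x,y)}dy,
\]
so $\pi q\le C\pi$ on $\cG_*$. The kernel $q$ consists of a $2$-Lipschitz map followed by convolution with $\cN(0,2\delta I)$. By data processing, (F1) and (F3), $\Ren(\rho q|\pi q)\le(1-c\delta)\Ren(\rho|\pi)$ for every probability measure $\rho$.

Let $\hat q(x,dy)=q(x,dy)\mathbf 1_{\cG_*}(y)$. For a measure $\nu$ of mass $p\le1$, put $\chi(\nu)=\pi((d\nu/d\pi)^2)$. Then
\[
\chi(\nu\hat q)\le C\int\frac{(\nu q)^2}{\pi q}\le Cp^2\big(\chi(\nu)/p^2\big)^{1-c\delta}\le C\chi(\nu)^{1-c\delta}.
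\]
The ball $\{|x|_N\le M_0\}$ contains $\cG_*$, has $\pi$-measure at least $3/4$ and volume at most $e^{CN}$, and $V$ varies by $O(N)$ on it. So the density of $\pi$ is at least $e^{-CN}$ on $\cG_*$. As $q\le\delta^{-N/2}$, the initial law $\nu_0$ satisfies $\log\chi(\nu_0\hat q)\le CN\log N$. Let $n_*=\lceil C_*\delta^{-1}\log N\rceil$ with $C_*$ large. Iterating, we find $\log\chi(\nu_0\hat q^j)\le C/\delta$ for all $j\ge n_*/2$.

Let $E$ be the event that the chain stays in $\cG_*$ up to time $n_*$ and accepts at least half of its first $n_*$ proposals. By the hypothesis, \eqref{star} and Markov's inequality, $\Pb(E)\to1$. Bounding each acceptance and rejection probability by one gives
\[
\nu:=\Pb(\tilde x^{n_*}\in\cdot\,,E)\le\sum_{j\ge n_*/2}\binom{n_*}j\nu_0\hat q^j,\qquad\text{so}\qquad\chi(\nu)\le4^{n_*}e^{C/\delta}.
\]
Put $L=N\chi(\nu)$ and $f=(d\nu/d\pi)\wedge L$. Truncation loses mass at most $1/N$. Thus
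\[
\Law(\tilde x^{n_*})\ge f\pi,\qquad\pi(f)\to1,\qquad\log L\les n_*,\qquad sL^2\le e^{-\sqrt N}.
\]

\medskip\noindent{\bf Step 2: conductance.} This step and the next follow the conductance and spectral profile methods of \cite{LS93,GMT06,CDWY20}. We work with $\sP^2$ because the chain is not lazy.

If $x,x'\in\cG_*$ and $|x-x'|\le\sqrt\delta/4$, then $\|q(x,\cdot)-q(x',\cdot)\|_{\TV}\le1/4$. By \eqref{star}, the corresponding distance for $\sP$, and hence for $\sP^2$, is at most $1/2$. Let $A$ have measure $p\le1/2$, and put $J(A)=\int_A\sP^2(x,A^c)\pi(dx)$. The sets
\[
S_1=\{x\in A\cap\cG_*:\sP^2(x,A^c)<\tfrac14\},\qquad S_2=\{x\in A^c\cap\cG_*:\sP^2(x,A)<\tfrac14\}
\]
are at distance at least $\sqrt\delta/4$. By reversibility, $1-\pi(S_1)-\pi(S_2)\le8J(A)+s$. Either the right side exceeds $p/2$, or both sets have measure at least $p/2$ and (F4) applies. In both cases
\[
J(A)\ge c\,p\sqrt{\varphi(p)}-s,\qquad\varphi(p):=1\wedge\delta\log(1/p).
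\]
Let $\mathcal D(u)=\frac12\iint(u(x)-u(y))^2\pi(dx)\sP^2(x,dy)$. If $0\le u\le L$ and $\pi(u>0)\le p\le1/2$, the co-area formula and the Cauchy-Schwarz inequality give
\[
c\sqrt{\varphi(p)}\,\pi(u^2)-sL^2\le\int_0^{L^2}J(\{u^2>t\})\,dt\le\sqrt{2\mathcal D(u)\,\pi(u^2)}.
\]
If in addition $\pi(u^2)\ge1/(2N)$, the term $sL^2$ is negligible and
\begin{equation}\label{profile}
\mathcal D(u)\ge c\,\varphi(p)\,\pi(u^2).
\end{equation}

\medskip\noindent{\bf Step 3: decay of the variance.} Let $f_j=\sP^jf\in[0,L]$ and $\sigma_j=\Var_\pi f_j$, so that $\sigma_j-\sigma_{j+1}=\mathcal D(f_j)$. If $\sigma_j\ge8$, take $u=(f_j-\sigma_j/4)_+$ and $p=4/\sigma_j$. Since $\pi(f_j)\le1$ and $u^2\ge f_j^2-\sigma_jf_j/2$, we have $\pi(u>0)\le p$ and $\pi(u^2)\ge\sigma_j/2$. If $1/N\le\sigma_j<8$, the same two bounds hold with $p=1/2$ for one of the functions $u=(f_j-b)_\pm$, where $b$ is a median of $f_j$. In both cases $\mathcal D(f_j)\ge\mathcal D(u)$, and \eqref{profile} gives
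\[
\log\sigma_{j+1}\le\log\sigma_j-c\,\big(1\wedge\delta(1\vee\log\sigma_j)\big)\qquad\text{whenever }\sigma_j\ge1/N.
\]
Initially $\log\sigma_0\le\log L\les n_*$. So $\log\sigma_j$ falls below $1/\delta$ within $O(n_*)$ steps, below $1$ within a further $O(\delta^{-1}\log N)$ steps, and below $-\log N$ within $O(\delta^{-1}\log N)$ more. At such a time $j$, reversibility gives $\Law(\tilde x^{n_*+j})\ge f_j\pi$. Therefore
\[
\|\Law(\tilde x^{n_*+j})-\pi\|_{\TV}\le\pi\big((1-f_j)_+\big)\le1-\pi(f)+N^{-1/2}\to0,
\]
and the distance does not increase afterwards. \qed

\end{document}
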